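\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\id}{Id}
\newcommand{\R}{\mathbb{R}}

\title{\LARGE A short proof of jet realization in diffusively coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nijholt, Pereira, Queiroz and Turaev proved that diffusive coupling of identical stable systems can create a nilpotent singularity, and that on a versatile graph the nonlinear Taylor coefficients of the reduced vector field can be prescribed at will. We give a short proof of their theorem. The coupling matrix is read off from the lower triangle of the Jacobian of one node. The Taylor coefficients are obtained all at once, from the implicit function theorem and a dilation, with no expansion of the center manifold and no induction. The proof also shows that the perturbation of the Jacobian allowed in the original statement is never needed.
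\end{abstract}

\tableofcontents

\section{Introduction}

Diffusion can set in motion a collection of systems each of which, left alone, comes to rest. The observation goes back to Turing \cite{Turing}, and Smale \cite{Smale} exhibited two globally stable cells that oscillate once coupled. Pogromsky, Glad and Nijmeijer \cite{PGN} obtained such oscillations in networks through an Andronov-Hopf bifurcation. Drubi, Ib\'a\~nez and Rodr\'iguez \cite{DIR} proved that two coupled Brusselators can be chaotic.

A general mechanism was found by Nijholt, Pereira, Queiroz and Turaev \cite{NPQT}. Their main theorem produces a nilpotent singularity in the network and shows that, under a condition on the graph, the network structure puts no constraint on the nonlinear Taylor coefficients of the reduced vector field. They combine it with a theorem of Ib\'a\~nez and Rodr\'iguez \cite{IR} to obtain Shilnikov loops.

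The only proof of this theorem known to us is the original one. It builds the coupling matrix in blocks, uses a Schur complement and a large constant to control its positivity and the remaining spectrum, and perturbs the node dynamics to remove unwanted critical modes. It then solves the invariance equation of the center manifold order by order, relying on the unique solvability of the resulting homological equations, and corrects the nonlinearity by induction on the degree.

In this paper we give a proof that needs none of these steps. From \cite{NPQT} we keep, and derive again, the splitting into Laplacian modes, formula \eqref{reduced} for the reduced vector field, and the role of the power sums of an eigenvector. The triangular device of Proposition \ref{linear} also occurs there, on one diagonal block; we apply it to the whole matrix. Two further ideas are borrowed. Detecting imaginary eigenvalues by the determinant of a Kronecker sum is standard in control theory, see Saydy, Tits and Abed \cite{STA}. Realizing small jets by linearizing at the zero nonlinearity is a method from the theory of delay and parabolic equations, see Hale \cite{Hale} and Pol\'a\v{c}ik \cite{Polacik}. Beyond linear algebra and calculus, the only result we use is the center manifold theorem.

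Section 2 contains the definitions and the statement. Section 3 contains the proof, first for the linear terms and then for the nonlinear ones.

\subsection{The model}

Each node obeys $\dot x=f(x;\varepsilon)$, where $f$ is $\mathcal C^\infty$, the state $x$ lies in a neighborhood of $0\in\R^n$, and the parameter $\varepsilon$ lies in a neighborhood $\Omega$ of $0\in\R^d$. As in \cite{NPQT}, we assume that $f(0;\varepsilon)=0$ for all $\varepsilon$ and that this equilibrium is exponentially stable for $\varepsilon=0$. Thus $A=\partial_xf(0;0)$ is \emph{Hurwitz}: its eigenvalues have negative real parts. The network is
\begin{equation}\label{model}
\dot x_i=f(x_i;\varepsilon)+\alpha\sum_{j=1}^N w_{ij}D(x_j-x_i),\qquad i=1,\dots,N,
\end{equation}
where $(w_{ij})$ is the adjacency matrix of a graph and $\alpha\geq0$. The matrix $D$ must be \emph{positive-definite}, meaning that $\langle x,Dx\rangle>0$ for $x\neq0$. It need not be symmetric.

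\subsection{Informal statement of main results}

\begin{quotation}
\textit{If $A$ has $m$ positive diagonal entries in some orthonormal basis, then a positive-definite coupling moves $m$ eigenvalues of the network to zero. On a versatile graph all other eigenvalues can be kept off the imaginary axis, and every choice of nonlinear Taylor coefficients on the center manifold comes from some choice of those of $f$.}
\end{quotation}

The first assertion holds because a skew-symmetric matrix contributes nothing to $\langle x,Dx\rangle$, so $D$ can cancel the lower triangle of $A$ at no cost. For the last one, note that a linear network has a flat center manifold. To first order, a small nonlinearity is therefore just restricted and projected to the center subspace, and versatility makes this operation onto. This gives all small coefficients. Since the coupling is linear, a dilation gives the rest.

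\section{Main results}

\subsection{Graphs}

Let $G$ be a connected undirected graph with $N\geq2$ vertices and no self-loops. Its Laplacian $L_G$ has entries $\delta_{ij}\sum_kw_{ik}-w_{ij}$. It is symmetric, positive semi-definite and nonzero, so it has a positive eigenvalue.

\begin{defn}[$\rho$-versatile graphs \cite{NPQT}]
Let $\rho\geq1$ be an integer, and let $\lambda>0$ be an eigenvalue of $L_G$ with eigenvector $v=(\nu_1,\dots,\nu_N)$. The graph is \emph{$\rho$-versatile} for $(\lambda,v)$ if $\lambda$ is simple and
\begin{equation}\label{versatile}
\sum_{i=1}^N\nu_i^\ell\neq0\qquad\text{for }\ell=2,\dots,\rho+1.
\end{equation}
\end{defn}

\subsection{Parametrizations}

With $X=(x_1,\dots,x_N)\in\R^N\otimes\R^n$ and $F(X;\varepsilon)=(f(x_1;\varepsilon),\dots,f(x_N;\varepsilon))$, system \eqref{model} becomes
\begin{equation}\label{network}
\dot X=F(X;\varepsilon)-\alpha(L_G\otimes D)X.
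\end{equation}
Its linearization at $X=0$, $\varepsilon=0$ is $J=\id\otimes A-\alpha L_G\otimes D$. We write $\mathcal E^c$ and $\mathcal E^h$ for the center and hyperbolic subspaces of $J$, which belong to the eigenvalues on and off the imaginary axis. We use the center manifold theorem in the following standard form; see \cite{Vanderbauwhede}, or \cite[Section 3]{NRS} for this formulation.

\begin{teo}[Center manifold theorem]\label{cmt}
For every real square matrix $K$ and integer $k\geq1$ there is a $\delta>0$ with the following property. Let $H$ be smooth and compactly supported, with $H(0)=0$, $H'(0)=0$ and $\sup\|H'\|<\delta$. Then the points whose full orbit under $\dot Z=KZ+H(Z)$ has bounded hyperbolic component form the graph of a $\mathcal C^k$ map $\Psi$ from the center subspace of $K$ to its hyperbolic subspace. Moreover, $\Psi(0)=0$ and $\Psi'(0)=0$.
\end{teo}

Any smooth $H$ with $H(0)=0$ and $H'(0)=0$ meets these conditions after multiplication by a suitable cutoff function equal to $1$ near the origin. Near the origin, the resulting graph is a \emph{local center manifold} of the uncut system.

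Append $\dot\varepsilon=0$ to \eqref{network}. Since $F(0;\varepsilon)=0$, the extended system has linear part $J\oplus0$. A local center manifold of it is thus the graph of a map $\Psi:\mathcal E^c\times\Omega\to\mathcal E^h$, and is called a \emph{local parameterized center manifold} of dimension $\dim\mathcal E^c$. The \emph{reduced vector field} $R(X_c;\varepsilon)$ is the $\mathcal E^c$-component of the right-hand side of \eqref{network} at $X_c+\Psi(X_c;\varepsilon)$. These maps are understood locally, and we take $k=\rho+1$.

For a map $g$ of state and parameter, $g^{[2,\rho]}$ denotes the sum of its Taylor terms at the origin of total degree $2$ through $\rho$. Let $\mathcal P$ be the finite-dimensional space of polynomial maps $P:\mathcal E^c\times\R^d\to\mathcal E^c$ with $P=P^{[2,\rho]}$ and $P(0;\varepsilon)=0$.

\subsection{Main theorem}

The following is the Main Theorem of \cite{NPQT}, except that the statement there allows a small perturbation of $A$ in the second part.

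\begin{teo}[Main Theorem]\label{main}
Suppose that $\langle e_i,Ae_i\rangle>0$ for $m$ mutually orthogonal vectors $e_1,\dots,e_m$. Then there are a positive-definite matrix $D$ and a number $\alpha^*>0$ for which \eqref{network}, at $\alpha=\alpha^*$, has a local parameterized center manifold of dimension at least $m$.

If $G$ is $\rho$-versatile for a pair $(\lambda,v)$, then $D$ and $\alpha^*$ can be chosen so that:
\begin{enumerate}
\item The dimension is exactly $m$.
\item The reduced vector field satisfies $R(0;\varepsilon)=0$ for all $\varepsilon\in\Omega$, and $\partial_{X_c}R(0;0)$ is nilpotent.
\item Every $P\in\mathcal P$ occurs as $R^{[2,\rho]}$ for some choice of $f^{[2,\rho]}$ with $f^{[2,\rho]}(0;\varepsilon)=0$, the rest of $f$ being left unchanged.
\end{enumerate}
\end{teo}

\section{Proof of main theorem}

\subsection{Linearization}

Take an orthonormal eigenbasis $v_1,\dots,v_N$ of $L_G$, with eigenvalues $\lambda_1,\dots,\lambda_N$. Then
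\begin{equation}\label{modes}
J(v_p\otimes x)=v_p\otimes(A-\alpha\lambda_pD)x,
\end{equation}
so $J$ is the direct sum of the blocks $A-\alpha\lambda_pD$. The next result controls all of them.

\begin{prop}\label{linear}
Let $A$ be as in Theorem \ref{main}, and let $S\subset\R\setminus\{1\}$ be finite. There is a positive-definite matrix $D$ such that $A-D$ has $m$ zero and $n-m$ negative eigenvalues, while for $t\in S$ the matrix $A-tD$ has no eigenvalue on the imaginary axis.
\end{prop}

\begin{proof}
Normalize the $e_i$ and extend them to an orthonormal basis. In this basis $A=(a_{ij})$ has $a_{ii}>0$ for $i\leq m$. Define $D_1=(d_{ij})$ by
\[
d_{ij}=-d_{ji}=a_{ij}\quad(i>j),\qquad d_{ii}=a_{ii}\quad(i\leq m),\qquad d_{ii}=|a_{ii}|+1\quad(i>m).
\]
This is a skew-symmetric matrix plus a positive diagonal one, so it is positive-definite. The difference $T=A-D_1$ is upper triangular, with $m$ zeros and $n-m$ negative numbers on its diagonal. Hence, for every $\tau$ near $1$, the matrix $D_\tau=A-\tau T$ is positive-definite and $A-D_\tau=\tau T$ has the required eigenvalues.

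It remains to choose $\tau$. For $t\in S$, let $\zeta_1,\dots,\zeta_n$ be the eigenvalues of $M=A-tD_\tau=(1-t)A+t\tau T$. Then
\[
\prod_{j,k}(\zeta_j+\zeta_k)=\det(M\otimes\id+\id\otimes M)
\]
is a polynomial in $\tau$. It is nonzero at $\tau=0$, because $A$ is Hurwitz and $t\neq1$. It vanishes whenever $M$ has an eigenvalue $\zeta$ on the imaginary axis, because $\bar\zeta=-\zeta$ is then an eigenvalue too. So only finitely many values of $\tau$ are excluded, and we take $D=D_\tau$ for any other $\tau$ near $1$.
\end{proof}

\begin{obs}
The application to chaos in \cite{NPQT} uses a single Jordan block for the eigenvalue $0$. This too can be had without changing $A$. Before choosing $\tau$, alter the entries $T_{i,i+1}$, $i<m$, so that they are nonzero, by so little that $A-T$ stays positive-definite.
\end{obs}

\begin{ex}
The factor $\tau$ cannot simply be omitted. The star with three leaves has Laplacian spectrum $\{0,1,1,4\}$ and is $\rho$-versatile for every $\rho$, with $\lambda=4$ and $v=(3,-1,-1,-1)$. For $m=1$, take
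\[
A=\begin{pmatrix}1&-3\\1&-2\end{pmatrix},\qquad\text{so that}\qquad
D_1=\begin{pmatrix}1&-1\\1&3\end{pmatrix},\qquad
T=\begin{pmatrix}0&-2\\0&-5\end{pmatrix}.
\]
At $\alpha=1/4$, the block $A-\frac14D_\tau$ has negative trace for $\tau>0$ and determinant $\frac9{16}(1-\tau)$. It is singular for $\tau=1$ and hyperbolic for all other $\tau>0$.
\end{ex}

\subsection{Center manifold reduction}

Fix an eigenvalue $\lambda>0$ of $L_G$. Put $\alpha=\alpha^*=1/\lambda$, and take $D$ from Proposition \ref{linear} with $S=\{\lambda_p/\lambda:\lambda_p\neq\lambda\}$. Let $E$ be the $m$-dimensional generalized kernel of $A-D$, and let $\pi:\R^n\to E$ be the spectral projection. By \eqref{modes},
\begin{equation}\label{center}
\mathcal E^c=\ker(L_G-\lambda\id)\otimes E.
\end{equation}

Now suppose that $G$ is $\rho$-versatile for $(\lambda,v)$. We may take $\|v\|=1$, since scaling $v$ preserves \eqref{versatile}. Then $\mathcal E^c=v\otimes E$, which we identify with $E$. Again by \eqref{modes}, the projection onto $\mathcal E^c$ along $\mathcal E^h$ is $X\mapsto\sum_i\nu_i\pi x_i$. Writing $f(x;\varepsilon)=Ax+h(x;\varepsilon)$, we obtain
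\begin{equation}\label{reduced}
R(u;\varepsilon)=(A-D)u+\sum_{i=1}^N\nu_i\,\pi h\big(\nu_iu+\Psi(u;\varepsilon)_i\,;\varepsilon\big),\qquad u\in E,
\end{equation}
where the subscript $i$ selects the component at node $i$. By a \emph{nonlinearity} we mean any smooth $h$ with $h(0;\varepsilon)=0$ and $\partial_xh(0;0)=0$. The following lemma is all we need to know about the dependence of $\Psi$ on $h$.

\begin{lem}\label{family}
Let $h_\mu$ be nonlinearities with $h_0=0$, jointly smooth in $(x,\varepsilon)$ and a finite-dimensional parameter $\mu$. For small $\mu$, the corresponding networks have local parameterized center manifolds $\Psi_\mu$ that are jointly $\mathcal C^{\rho+1}$ in $(u,\varepsilon,\mu)$ and satisfy $\Psi_0=0$.
\end{lem}

\begin{proof}
Append both $\dot\varepsilon=0$ and $\dot\mu=0$ to the network. Cut off the nonlinear terms so that Theorem \ref{cmt} applies to this system and to each of its invariant slices $\mu=\mathrm{const}$, which all have linear part $J\oplus0$. We get a $\mathcal C^{\rho+1}$ graph over the variables $(u,\varepsilon,\mu)$. It is defined by a condition on individual orbits, so its slices are the center manifolds for fixed $\mu$. For $\mu=0$ the system is linear, and the hyperbolic component of an orbit is bounded only if it is zero.
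\end{proof}

We also use the dilations
\[
(\sigma_sg)(x;\varepsilon)=s^{-1}g(sx;s\varepsilon),\qquad s\neq0.
\]
They multiply Taylor terms of degree $j$ by $s^{j-1}$, and $\sigma_{1/s}$ is the inverse of $\sigma_s$. Substituting $(sX,s\varepsilon)$ for $(X,\varepsilon)$ in \eqref{network} and dividing by $s$ leaves all linear terms as they are. It therefore gives a network with the same $A$, $D$ and $\alpha$, in which
\begin{equation}\label{scaling}
(h,\Psi,R)\quad\text{is replaced by}\quad(\sigma_sh,\sigma_s\Psi,\sigma_sR).
\end{equation}
For a nonlinearity $h$ and $z=(x;\varepsilon)$, the formula $\sigma_sh(z)=\int_0^1h'(tsz)z\,dt$ extends $\sigma_sh$ smoothly to $s=0$, with $\sigma_0h=0$.

\begin{prop}\label{jets}
For every nonlinearity $r$ and every $P\in\mathcal P$, there is a $Q\in\mathcal P$ such that the network with nonlinearity $Q(\pi x;\varepsilon)+r(x;\varepsilon)$ has a reduced vector field with $R^{[2,\rho]}=P$.
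\end{prop}

\begin{proof}
Apply Lemma \ref{family} to the family
\[
h_{q,s}(x;\varepsilon)=q(\pi x;\varepsilon)+(\sigma_sr)(x;\varepsilon),\qquad\mu=(q,s)\in\mathcal P\times\R.
\]
The reduced vector fields $R_{q,s}$ are jointly $\mathcal C^{\rho+1}$. They vanish for $u=0$, since the equilibria $(0;\varepsilon)$ lie on the center manifold. Hence $\Phi(q,s)=R_{q,s}^{[2,\rho]}$ is a $\mathcal C^1$ map into $\mathcal P$, with $\Phi(0,0)=0$. By \eqref{reduced},
\[
R_{tq,0}(u;\varepsilon)=(A-D)u+t\sum_{i=1}^N\nu_i\,q\big(\nu_iu+\pi\Psi_{tq,0}(u;\varepsilon)_i\,;\varepsilon\big).
\]
Differentiate at $t=0$, which commutes with taking Taylor terms of degree at most $\rho$. Since $\Psi_{0,0}=0$, we find
\[
\big(\partial_q\Phi(0,0)\,q\big)(u;\varepsilon)=\sum_{i=1}^N\nu_i\,q(\nu_iu;\varepsilon).
\]
This operator multiplies each monomial of degree $j$ in $u$ by $\sum_i\nu_i^{j+1}$. In $\mathcal P$ only $1\leq j\leq\rho$ occurs, so the operator is invertible by \eqref{versatile}.

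By the implicit function theorem at $(q,s)=(0,0)$, the equation
\[
\Phi(q,s)=\sigma_sP
\]
has a solution $q$ for every small $s$. Fix such a pair with $s>0$, and apply \eqref{scaling} with $1/s$ in place of $s$. The nonlinearity becomes $Q(\pi x;\varepsilon)+r(x;\varepsilon)$ with $Q=\sigma_{1/s}q$, and the new reduced vector field has $R^{[2,\rho]}=\sigma_{1/s}\sigma_sP=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $D$ and $\alpha^*$ as at the start of this subsection. By \eqref{center}, the dimension of $\mathcal E^c$ is at least $m$, and it equals $m$ when $\lambda$ is simple. With Theorem \ref{cmt}, this proves the first assertion and item 1.

The equilibria $(0;\varepsilon)$ lie on the center manifold, so $\Psi(0;\varepsilon)=0$. Formula \eqref{reduced} then gives $R(0;\varepsilon)=0$ and $\partial_uR(0;0)=(A-D)|_E$, which is nilpotent. This is item 2.

For item 3, write $f=Ax+f^{[2,\rho]}+r$. The remainder $r$ is a nonlinearity, because $f$ and its Taylor polynomial both vanish for $x=0$. Given $P$, replace $f^{[2,\rho]}$ by the polynomial $Q(\pi x;\varepsilon)$ from Proposition \ref{jets}.
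\end{proof}

\end{document}
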